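# A square-root error term for periodic points of birational surface maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth complex projective surface. Let $f:X\dashrightarrow X$ be an algebraically stable (AS) birational map with dynamical degree $\lambda>1$. Every birational surface map becomes AS after finitely many blow-ups [DF].

Let $N_n$ be the number of isolated intersection points of the graph of $f^n$ with the diagonal, counted with multiplicity. Let $L_n$ be the Lefschetz number of $f^n$. A *periodic curve* is an irreducible curve fixed pointwise by some $f^k$, and the least such $k$ is its period.

### Known results

Iwasaki and Uehara [IU, Theorems 2.8 and 7.9] proved

$$
N_n=\lambda^n+\begin{cases}O(\lambda^{n/2})&\text{if $X$ is birational to an abelian surface,}\\ O(1)&\text{otherwise,}\end{cases}\tag{1}
$$

provided $f$ has no periodic curve of Saito's type I. This holds if $f$ preserves a meromorphic 2-form with no such curve among its poles. Xie [X, §7] used Saito's formula to treat automorphisms.

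For general $f$, Dinh, Nguyên and Truong [DNT] proved $N_n\le\lambda^n+o(\lambda^n)$. The best general result is Li's recent theorem [Li]:

$$N_n=\lambda^n+o(\lambda^n).$$

Its lower bound builds on work of Bedford–Diller, Diller–Dujardin–Guedj and Jonsson–Reschke, and comes with no rate. For Hénon maps, which have no periodic curves, exponentially fast equidistribution of periodic points is proved in [DDK].

### New results

**Theorem 1.** *For every AS birational map with $\lambda>1$ there is a constant $C$ such that*

$$|N_n-\lambda^n|\le \lambda^{n/2}\,e^{C\sqrt n\log n}\qquad(n\ge2).$$

No invariant form and no condition on periodic curves is assumed. In particular, $(1-\lambda z)\exp\sum_n N_nz^n/n$ extends holomorphically and without zeros to $|z|<\lambda^{-1/2}$.

The exponent $1/2$ is optimal in this generality. A matrix in $SL_2(\mathbb Z)$ of trace $>2$, acting on the square of an elliptic curve, has $N_n=\lambda^n-4\lambda^{n/2}+O(1)$.

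We also determine exactly when (1) holds. Along a periodic curve $\Gamma$ of period $k$, the differential $Df^k$ has eigenvalues $1$ and $a=\det Df^k$, a nonzero rational function on $\Gamma$. Call $\Gamma$ *twisted* if $a$ is nonconstant. Twisted curves are of type I, but curves of type I need not be twisted.

**Theorem 2.** *Estimate (1) holds if and only if $f$ has no twisted curve. More precisely:*

1. *If there is no twisted curve, then $L_n-N_n$ is a periodic function of $n$.*
2. *If there is a twisted curve of period $k$, then $X$ is rational, $N_n\le\lambda^n+O(1)$, and*
$$\lambda^{jk}-N_{jk}\ge j\varphi(j)-O(1),$$
*where $\varphi$ is Euler's function.*

**Example.** The map $(z,y)\mapsto(z(y+z^2),\,y+z^2)$ of $\mathbb P^2$, taken from [IU, Remark 4.5], preserves $dz\wedge dy/z$. Its two contracted curves go to regular fixed points, so it is AS with $\lambda=3$. The line $z=0$ is fixed pointwise, with $a=y$. Hence $3^n-N_n\ge n\varphi(n)-O(1)$, and (1) can fail even for area-preserving maps.

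The difficulty lies at the points of a twisted curve where $a$ is a root of unity. There are infinitely many of them, and they absorb periodic orbits. Our main step bounds Saito's local index $\nu_x$ at all these points.

**Theorem 3.** *Let $\Gamma$ be a twisted curve of period $k$. There is a constant $C$ such that $\nu_x(f^n)\le\lambda^{n/2}e^{C\sqrt n\log n}$ for all $x\in\Gamma$ and all multiples $n\ge2$ of $k$.*

As in [IU], we count with multiplicity on an AS model. Li's asymptotic also covers non-AS models and counts without multiplicity. We claim no error term for those counts.

## 2. Local indices

We use three published results.

**(A)** The norm of $(f^n)^*$ on $H^{1,1}(X)$ is comparable to $\lambda^n$. If $X$ is not rational, then $f$ is birationally conjugate to an automorphism [DF]. Estimate (1) always holds with $L_n$ in place of $N_n$ [IU, Lemma 7.8].

**(B)** The map $f$ has finitely many periodic curves. Otherwise it would preserve a nonconstant rational function by [Ca], which is impossible when $\lambda>1$.

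**(C) Saito's formula** ([Sa]; [IU, Theorem 1.2 and §3]). Let $g\neq\mathrm{id}$ be a holomorphic germ fixing $0\in\mathbb C^2$. Write $g-\mathrm{id}=u\,w$, where $w=(w_1,w_2)$ has coprime components, and put $\varpi=w_2\,dz_1-w_1\,dz_2$.

Let $\beta$ be a branch of $\{u=0\}$, with reduced equation $u_\beta$ and normalization $\gamma(s)$. Put $\nu_\beta=\operatorname{ord}_\beta u$. The branch has *type I* if $\gamma^*\varpi=b_\beta(s)\,ds\ne0$. Otherwise it has *type II*, and we define $b_\beta$ by $\varpi=b_\beta\,du_\beta$ along $\beta$. Set

$$\nu_0(g)=\dim\mathcal O/(w_1,w_2)+\sum_\beta\nu_\beta\operatorname{ord}_0b_\beta .$$

Since $f$ is AS, at each fixed point of $f^n$ one of $f^{\pm n}$ is holomorphic. That germ defines the indices, and the two choices agree when both are available. Then

$$L_n=\sum_x\nu_x(f^n)+\sum_{\Gamma\text{ of type I}}\chi(\widetilde\Gamma)\,\nu_\Gamma(f^n)+\sum_{\Gamma\text{ of type II}}(\Gamma^2)\,\nu_\Gamma(f^n).\tag{2}$$

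The sums run over the fixed points and fixed curves of $f^n$, and $\widetilde\Gamma$ is the normalization. Only finitely many terms are nonzero. The isolated points contribute $N_n$.

The next lemma adapts the telescoping argument of Shub and Sullivan [SS].

**Lemma 4.** *Let $g$ be a germ of infinite order. Let $q\ge1$ be divisible by the order of every root of unity that is an eigenvalue of $Dg(0)$. Then $g^j$ and $g^{\gcd(j,q)}$ have the same fixed branches, the same types, and the same indices $\nu_\beta$ and $\nu_0$.*

*Proof.* Replace $g$ by $g^{\gcd(j,q)}$ and put $r=j/\gcd(j,q)$. Now no eigenvalue of $Dg(0)$ is an $r$-th root of unity other than $1$. Telescoping gives

$$g^r-\mathrm{id}=u\,Mw,\qquad M(z)=\sum_{i=0}^{r-1}\int_0^1Dg^i\bigl(z+s(g(z)-z)\bigr)\,ds .$$

At fixed points $M=\sum_{i<r}(Dg)^i$, so $M(0)$ is invertible. Thus $u$ and the ideal $(w_1,w_2)$ are unchanged.

Along a fixed branch we have $M\gamma'=r\gamma'$. In type I, $b_\beta=\det(\gamma',w)$ is therefore multiplied by the unit $r^{-1}\det M$. In type II, $w$ is parallel to $\gamma'$, so $b_\beta$ is multiplied by $r$. ∎

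*Remark.* Li counts only points whose forward orbits avoid the indeterminacy set. By algebraic stability, every other point counted in $N_n$ lies on a finite backward orbit of an indeterminacy point. By Lemma 4, the two counts differ by $O(1)$.

## 3. Theorems 1 and 2 follow from Theorem 3

**A twisted curve forces $X$ to be rational.** Suppose not. By (A), pass to a model on which $f^k$ is an automorphism. If $\Gamma$ is contracted there, blow up its successive centres until it reappears. These centres are fixed points, so $f^k$ remains an automorphism. Then $a$ is holomorphic on a compact curve, hence constant, a contradiction.

**Indices on a twisted curve.** Choose a finite set $T$ containing:

- the singular points of the union of the periodic curves;
- on each curve of period $k$, the points where $f^k$ is not a local biholomorphism;
- on each twisted curve, the points where $a=1$ or $da=0$.

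Let $\Gamma$ be twisted of period $k$, let $g=f^k$, and let $x\in\Gamma\setminus T$. Take coordinates $(z,y)$ centred at $x$ with $\Gamma=\{z=0\}$. Let $\mathbf e(y)$ be the $a(y)$-eigenvector of $Dg(0,y)$ with $dz(\mathbf e)=1$. Then

$$g^j-\mathrm{id}=z\,w,\qquad w(0,y)=(a(y)^j-1)\,\mathbf e(y).\tag{3}$$

So $\nu_x(g^j)=0$ unless $a(x)^j=1$, and in that case

$$\nu_x(g^j)=1+\dim\mathcal O/(w_1,w_2).\tag{4}$$

Suppose $\zeta=a(x)$ has order exactly $j$. Then $\zeta^i-Dg(x)$ is invertible for $2\le i<j$. Solving order by order, we find an arc $\gamma(s)=s\,\mathbf e(0)+\cdots$ with

$$g(\gamma(s))\equiv\gamma(\zeta s)\pmod{s^j}.$$

Iterating gives $w\circ\gamma\equiv0\pmod{s^{j-1}}$. Hence $\mathcal O/(w_1,w_2)$ surjects onto $\mathbb C[s]/(s^{j-1})$, and

$$\nu_x(g^j)\ge j.\tag{5}$$

**The remaining terms of (2).** By Lemma 4, each curve term is periodic in $n$. So is the contribution of the points of $T$ that lie on a fixed curve of $f^n$.

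On an untwisted curve the eigenvalues are constant, so one value of $q$ works in Lemma 4 for all its points outside $T$. Their total contribution is therefore periodic too. By (B),

$$L_n-N_n=\Pi_n+\sum_{\substack{\Gamma\text{ twisted}\\ k_\Gamma\mid n}}\ \sum_{\substack{x\in\Gamma\setminus T\\ a(x)^{n/k_\Gamma}=1}}\nu_x(f^n),\tag{6}$$

where $\Pi_n$ is periodic and $k_\Gamma$ is the period of $\Gamma$.

The terms of the double sum are positive. For large $j$, every primitive $j$-th root of unity is a value of $a$ on $\Gamma\setminus T$. Theorem 2 now follows from (5), (6) and (A).

The double sum has $O(n)$ terms, so Theorem 3 and (A) give Theorem 1. ∎

We prove Theorem 3 as follows. A point of index $m$ splits into $m$ solutions of $f^n(p)-p=\xi$ for tiny $\xi$. A small ball in the orbit metric contains few such solutions (Lemma 8). A Brownian motion argument shows that, on average, at least $m/2$ solutions lie in a union of roughly $\lambda^{n/2}$ such balls.

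## 4. Almost periodic orbits in the plane

In this section $f$ is a birational map of $\mathbb C^2$ with $\deg f^l\asymp\lambda^{|l|}$ and $\lambda>1$. Write $p_l=f^l(p)$ and $H(p)=\frac12\log(1+|p|^2)$. Let $\mathbb B(p,r)$ denote a closed Euclidean ball.

The first lemma is a local form of the height inequalities of Silverman and Kawaguchi for Hénon maps. Deriving such inequalities from Siu's criterion follows an idea of Xie.

**Lemma 5.** *There are an integer $b\ge1$, a real number $\kappa>0$ and a nonzero rational function $G$ such that, on a Zariski open set,*

$$3H\le H\circ f^b+H\circ f^{-b}-\kappa\log|G|+O(1).$$

*Proof.* Resolve $f^b$ and $f^{-b}$ on a common blow-up of $\mathbb P^2$. Let $D_0$ and $D_\pm$ be the pull-backs of the line at infinity by the blow-down and by $f^{\pm b}$. These divisors are nef, and for large $b$,

$$(D_++D_-)^2=2+2\deg f^{2b}>12\deg f^b=2(D_++D_-)\cdot3D_0 .$$

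By Siu's criterion [La, Theorem 2.2.15], $D_++D_--3D_0$ is big. So $r(D_++D_--3D_0)+\operatorname{div}G\ge0$ for some $r\ge1$ and some $G$. The function

$$r(H\circ f^b+H\circ f^{-b}-3H)-\log|G|$$

is then minus the logarithm of the norm of a holomorphic section, so it is bounded below. Take $\kappa=1/r$. ∎

Fix a nonzero polynomial $F$ such that, on $U=\{F\ne0\}$, the maps $f^l$ with $|l|\le b$ are regular, $G$ is a unit, and Lemma 5 holds. Put

$$\rho=1+H+\log^+(1/|F|).$$

This function is proper on $U$, and every regular function on $U$ is bounded by $e^{O(\rho)}$. Hence there is $c_0\ge1$ such that, for all $p\in U$, the ball $\mathbb B(p,e^{-c_0\rho(p)})$ lies in $U$ and $f$ is $e^{c_0\rho(p)}$-Lipschitz on it.

Induction gives the following stability property.

**(S)** *Let $p_0,\dots,p_{k-1}\in U$ be an orbit segment of weight $W=\sum_{l<k}\rho(p_l)$. Let $q_{l+1}=f(q_l)+\epsilon_l$, and suppose*

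$$\epsilon:=|q_0-p_0|+\sum_{l<k}|\epsilon_l|\le e^{-c_0W}.$$

*Then $q_l\in\mathbb B(p_l,e^{-c_0\rho(p_l)})$ for $l<k$, and $|q_l-p_l|\le e^{c_0W}\epsilon$ for $l\le k$.*

Let $A\ge1$ be a constant, to be fixed in §5, and let $n$ be large. Set

$$R=An\log n,\qquad K=\sqrt n\log n,\qquad \eta=e^{-4c_0R},\qquad\delta=e^{-(c_0+3)K}.$$

Implied constants may depend on $A$ unless stated otherwise. They never depend on $n$.

Put $h=f^n-\mathrm{id}$ and $\Sigma(p)=\sum_{l<n}\rho(p_l)$, with $\Sigma=+\infty$ if this orbit segment leaves $U$. Define the compact set

$$\mathcal A=\{p:\ \Sigma(p)\le R,\ |h(p)|\le\eta\}.$$

Let $p\in\mathcal A$. Apply (S) with $q_0=p_n$, and then with $q_0=p_{2n}$. This shows that $p_l\in U$ for $l<3n$, and that

$$|p_l-p_{l'}|\le e^{-R}\qquad(0\le l,l'<3n,\ \ l\equiv l'\bmod n).\tag{7}$$

**Lemma 6.** *There is a function $\Lambda$, pluriharmonic on $\{p:\ p_l\in U\text{ for }l<3n\}$, such that*

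$$|\Lambda(p)|\le C_0\sum_{l<3n}\rho(p_l),\qquad\text{and}\qquad \Sigma\le\Lambda+C_0n\ \text{ on }\mathcal A .$$

*Neither $\Lambda$ nor $C_0$ depends on $A$, and $C_0$ does not depend on $n$.*

*Proof.* Sum Lemma 5 over $p_b,\dots,p_{n+b-1}$. By (7), each of the three resulting sums of $H$ differs from $\sum_{l<n}H(p_l)$ by at most $2b$. Hence

$$\sum_{l<n}H(p_l)\le-\kappa\sum_{l=b}^{n+b-1}\log|G(p_l)|+O(n).$$

Also $\rho\le(1+\deg F)H-\log|F|+O(1)$. These constants do not depend on $A$. So we may take

$$\Lambda(p)=-(1+\deg F)\,\kappa\sum_{l=b}^{n+b-1}\log|G(p_l)|-\sum_{l<n}\log|F(p_l)|.\qquad∎$$

Let $\Psi$ be the family of the $2n$ coordinate functions of the maps $f^l$ with $n\le l<2n$. Write

$$[s,t]=\frac{|s-t|}{\sqrt{(1+|s|^2)(1+|t|^2)}}$$

for the chordal distance. On $\mathcal A$ put

$$d(p,q)=\max_{\psi\in\Psi}\,[\psi(p),\psi(q)],\qquad V_\psi(p)=\psi\bigl(\{q\in\mathcal A:d(p,q)\le\delta\}\bigr).$$

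Call $p\in\mathcal A$ *thick* if some $V_\psi(p)$ has spherical area at least $\delta^{10}$.

The exponent $1/2$ comes from the next lemma. An almost periodic orbit is seen in full by following it for time $n/2$ in each direction. We combine this with Gromov's volume argument [Gr].

**Lemma 7.** *The thick points are covered by $O(n\lambda^{n/2}\delta^{-12})$ balls of $d$-radius $3\delta$.*

*Proof.* Fix $c\in\mathbb C$ and $\psi\in\Psi$, say a coordinate of $f^l$. We claim that a $\delta$-separated subset of $\mathcal A\cap\{\psi=c\}$ has $O(\lambda^{n/2}\delta^{-2})$ points.

For $q$ in such a subset, $q_l$ lies on a fixed line. Let $k=\lfloor n/2\rfloor$, and map this line to $(\mathbb P^1)^{4k+2}$ by $(f^j)_{|j|\le k}$. This map is regular at the points $q_l$. The closure of its image is a curve of area

$$O\Bigl(\sum_{|j|\le k}\deg f^j\Bigr)=O(\lambda^{n/2}).$$

The times $l+j$ lie in $[0,3n)$ and represent every residue modulo $n$. By (7), the images of the points $q_l$ are $\delta/2$-separated for the maximum of the chordal distances. The open polydiscs of radius $\delta/4$ around them are therefore disjoint.

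By Lelong's inequality, the curve has area at least a constant times $\delta^2$ in each polydisc. This constant does not depend on the dimension. Indeed, after rotating each factor, the polydisc contains a Euclidean ball of radius $\delta/4$ on which the two metrics are uniformly comparable. This proves the claim.

Now take a maximal set $\mathcal F$ of thick points with mutual distances $>3\delta$. By the claim, for each $\psi$ a given $c$ lies in $V_\psi(p)$ for only $O(\lambda^{n/2}\delta^{-2})$ points $p\in\mathcal F$. Integrating in $c$ and summing over $\psi$ gives

$$\delta^{10}\,\#\mathcal F=O(n\lambda^{n/2}\delta^{-2}).\qquad∎$$

Let $\mathcal D=\{p\in\mathcal A:|\det Dh(p)|<\eta^4\}$. Since $\mathcal A\subset\mathbb B(0,e^R)$, the area formula gives

$$\operatorname{vol}h(\mathcal D)=O(\eta^8e^{4R})=O(\eta^7).\tag{8}$$

The next proof uses polynomial approximation, in the spirit of Artin–Mazur and Yomdin.

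**Lemma 8.** *For every $\xi\in\mathbb C^2$, a ball of $d$-radius $5\delta$ contains at most $e^{O(K)}$ points $p\in\mathcal A\setminus\mathcal D$ with $h(p)=\xi$.*

*Proof.* Let $Z$ be the set of these points, and fix $p^*\in Z$.

*The solutions are well separated.* Let $p\in Z$. By (S) and Cauchy's estimates, the first and second derivatives of $h$ are bounded by $e^{O(R)}$ on $\mathbb B(p,\frac12e^{-c_0R})$. Since $p\notin\mathcal D$, we also have $\|Dh(p)^{-1}\|\le e^{O(R)}$. So there is a constant $c_1\ge2c_0$ such that, with $r_1=e^{-c_1R}$,

$$|h(q)-\xi|\ge r_1|q-p|\qquad\text{for }|q-p|\le2r_1.\tag{9}$$

In particular, the balls $\mathbb B(p,r_1)$ with $p\in Z$ are disjoint.

*Cutting the orbit into blocks.* Give the time $l$ the weight $\rho(p^*_l)$. Cut $\{0,\dots,n-1\}$ greedily into consecutive blocks of two kinds:

- *light* blocks, which are maximal of weight $\le K$;
- single times of weight $>K$.

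Two consecutive blocks have total weight $>K$. The number of blocks is therefore $M\le2R/K+1=O(\sqrt n)$.

Put $r_0=e^{-c_0K}$ and $D=\lceil10c_1R\rceil$. Let $[l,l')$ be a light block. By (S), $f^{l'-l}$ maps $\mathbb B(p_l^*,r_0)$ holomorphically into $\mathbb B(p^*_{l'},1)$. Its Taylor polynomial of degree $D$ at $p_l^*$ thus approximates it within $2^{-D}$ on $\mathbb B(p_l^*,r_0/2)$.

For $p\in Z$, (7) shows that the coordinates of $p_l$ and $p_l^*$ are at chordal distance at most $11\delta$. Since $|p_l^*|\le e^K$,

$$|p_l-p_l^*|=O(e^{2K}\delta)\le r_0/4 .$$

*Replacing $f^n$ by a map of small degree.* Define $\tilde f$ by composing, in order, the Taylor polynomials for the light blocks and $f$ itself for the other blocks. This is a rational map of degree at most $D^M$, and it does not depend on $p\in Z$.

Let $p\in Z$ and $q\in\mathbb B(p,r_1)$. We have $e^{c_0R}(r_1+M2^{-D})\le r_0/4$. So (S) shows, block by block, that in computing $\tilde f(q)$ each Taylor polynomial is evaluated inside its ball $\mathbb B(p_l^*,r_0/2)$.

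Both this pseudo-orbit and the true orbit of $q$ stay in the Lipschitz balls around the points $p_l$. Hence

$$|\tilde f(q)-f^n(q)|\le e^{c_0R}M2^{-D}<r_1^2 .$$

By (9) and Rouché's theorem, $\tilde f(q)-q=\xi$ has an isolated solution in each ball $\mathbb B(p,r_1)$. Bézout's theorem gives $\#Z\le(D^M+1)^2=e^{O(K)}$. ∎

## 5. Proof of Theorem 3

Replacing $f$ by $f^k$, we may assume that $\Gamma$ is fixed pointwise. By §3, $X$ is rational.

Every point of $X$ has a Zariski neighbourhood isomorphic to $\mathbb C^2$: this is true for $\mathbb P^2$ and the Hirzebruch surfaces, and it is preserved by point blow-ups. Choose such an open set meeting $\Gamma$. Birational conjugation changes degrees by bounded factors, so by (A), §4 applies to $f$ in these coordinates.

Enlarge $T$ so that $\Gamma\setminus T$ lies in $\mathbb C^2$ and meets no component of $\{F=0\}$ other than $\Gamma$. By (3) and Lemma 4, it suffices to treat points $x\in\Gamma\setminus T$ where $a(x)$ is a root of unity of large order $q$ dividing $n$. Indeed, the other points that can have nonzero index form a finite set, and their indices are bounded.

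### Step 1. Moving $x$ into a fixed compact set

The function $a$ takes finitely many values at the points of $\widetilde\Gamma$ above $T$. Let $k_0$ be a finitely generated field over which $X$, $f$ and $\Gamma$ are defined, and let $d_0=[k_0\cap\overline{\mathbb Q}:\mathbb Q]$. Cover those values that lie on the unit circle by a finite union $I$ of open arcs, of normalized length $<1/d_0$.

A primitive $q$-th root of unity has at least $\varphi(q)/d_0$ conjugates over $k_0$, and the primitive $q$-th roots equidistribute on the circle. So for large $q$, some conjugate of $a(x)$ lies outside $I$.

Automorphisms of $\mathbb C$ over $k_0$ preserve the indices. We may therefore assume that $x$ lies in

$$\mathcal K=\{|a|=1,\ a\notin I\},$$

a compact subset of $\Gamma\setminus T$. All constants below are uniform for $x\in\mathcal K$.

Put $m=\nu_x(f^n)$. We may assume $m\ge n^2$.

### Step 2. A curve on which $h$ vanishes to order $m$

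Since $a\neq1$ on $\mathcal K$, there are uniform local coordinates $(z,y)$ centred at $x$ with $\Gamma=\{z=0\}$ and

$$f(z,y)=(a(x)z,\,y)+O\bigl(|z|\,\|(z,y)\|\bigr).$$

Recall that $|a(x)|=1$. On a bidisc of radius $c'/n$, with $c'$ a small constant, induction gives

$$\|p_l\|\le2\|p\|,\qquad|z(p_l)|\ge\tfrac12|z(p)|\qquad(0\le l\le3n).\tag{10}$$

On this bidisc write $h=zw$. Then $w$ is uniformly bounded, by the maximum principle. Formulas (3) and (4) remain valid, since passing to the affine coordinates multiplies $w$ by an invertible matrix. Write $\mathbf e$ for the eigenvector at $x$.

The set

$$\{v\in\mathbb C^2:\ \eta/2\le|v|\le\eta,\ \ |\det(v,\mathbf e)|\ge\tfrac12|v||\mathbf e|\}$$

is invariant under multiplication by $e^{i\theta}$, and its volume is comparable to $\eta^4$. By (8), it contains a vector $v$ such that

$$\{\theta:\ e^{i\theta}v\in h(\mathcal D)\}\ \text{ has normalized measure at most }1/8.\tag{11}$$

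Consider $\det(v/|v|,w)$ in the rescaled coordinates $(nz,ny)$. It is uniformly bounded and vanishes at the origin. By (3), and because $da\ne0$ on $\mathcal K$, its derivative in the second variable is bounded away from $0$ at the origin. Its zero set therefore contains a graph through $x$ over $|z|\le2c/n$, where $c>0$ is independent of $n$, $v$ and $A$.

On this graph $h=tv$ for a holomorphic function $t$. By (4), $t$ vanishes at $x$ to order exactly $m$.

The graph lies in an irreducible component of the algebraic curve $\det(v,h)=0$. Let $Y$ be the compact Riemann surface normalizing that component. We identify points of $Y$ with their images, which is injective outside a finite set. Then $t$ is a nonconstant meromorphic function on $Y$. Define:

- $S$, the component of $\{|t|<1\}$ containing $x$;
- $\Delta$, the part of the graph over $|z|<c/n$.

By the Schwarz lemma, $|h|\le2^{-m}<\eta/2$ on $\overline\Delta$. Thus $\overline\Delta\subset S$.

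Near $x$, the polynomial $F$ is a unit times a power of $z$. By (10), on $\partial\Delta$ we have $\rho(p_l)=O(\log n)$ for $l<3n$, with a constant independent of $A$. Using Lemma 6, we now fix $A$ so large that

$$\Sigma\le R/8\quad\text{and}\quad\Lambda+C_0n\le R/8\qquad\text{on }\partial\Delta.\tag{12}$$

### Step 3. Brownian motion stays in $\mathcal A$

Let $B_s$ be Brownian motion on $Y$ started at $x$, for any smooth conformal metric. Let $\tau_0$ and $\tau_S$ be its exit times from $\Delta$ and $S$. Put

$$\tau=\min\bigl(\tau_S,\ \inf\{s\ge\tau_0:\Sigma(B_s)\ge R\}\bigr).$$

These times are almost surely finite. The function $\Sigma:Y\to(0,\infty]$ is continuous, so $B_s\in\mathcal A$ for $\tau_0\le s\le\tau$.

On this time interval, $\Lambda(B_s)$ is a bounded martingale. Lemma 6 and (12) give $\mathbb E\,\Sigma(B_\tau)\le R/8$. Hence

$$\mathbb P(\tau<\tau_S)\le1/8.\tag{13}$$

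### Step 4. Brownian motion stops near a thick point

Put $s_0=\tau_0$ and

$$s_{i+1}=\min\bigl(\tau,\ \inf\{s\ge s_i:d(B_s,B_{s_i})\ge\delta\}\bigr).$$

Call step $i$ *full* if $d(B_{s_{i+1}},B_{s_i})=\delta$. A step that is not full ends at time $\tau$. Let $J$ be the number of full steps.

Condition on the path up to time $s_i$. For $\psi\in\Psi$ put

$$\alpha=\psi(B_{s_i}),\qquad\psi_i=\frac{\psi-\alpha}{1+\bar\alpha\psi}.$$

During step $i$ we have $|\psi_i|\le2\delta$. At the end of a full step, some $\psi$ satisfies $|\psi_i|^2\ge\log(1+|\psi_i|^2)\ge\delta^2$.

*There are few steps.* The function

$$\log(1+|\psi|^2)-\log(1+|\alpha|^2)-\log(1+|\psi_i|^2)=2\log\frac{|1+\bar\alpha\psi|}{1+|\alpha|^2}$$

is harmonic and bounded during the step, and it vanishes at the start. So the conditional expected increase of

$$\Theta=\sum_{\psi\in\Psi}\log(1+|\psi|^2)$$

over step $i$ is at least $\delta^2$ times the conditional probability that the step is full. By (7), $0\le\Theta\le4R$ on $\mathcal A$. Summing over $i$ gives

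$$\mathbb E\,J\le4R\delta^{-2}.\tag{14}$$

*A step starting at a point that is not thick is rarely full.* This is a Brownian form of the Alexander–Taylor–Ullman area inequality. Suppose $B_{s_i}$ is not thick. During the step, $\psi_i(B_s)$ is a time-changed planar Brownian motion started at $0$. It stays in a subset $V$ of the unit disc that is determined at time $s_i$ and has area $O(\delta^{10})$.

The expected time that planar Brownian motion spends in $V$ before leaving the unit disc is

$$\frac1\pi\int_V\log\frac1{|\zeta|}\,d\mathrm{Area}(\zeta)=O(\delta^5),$$

by Cauchy–Schwarz. Hence the conditional expectation of $|\psi_i(B_{s_{i+1}})|^2$ is $O(\delta^5)$. By Markov's inequality, the step is full with conditional probability $O(n\delta^3)$.

At most $J+1$ steps start before time $\tau$. By (14), the probability that some full step starts at a point that is not thick is therefore

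$$O\bigl(n\delta^3(1+R\delta^{-2})\bigr)=O(nR\delta)=o(1).\tag{15}$$

Since $t(x)=0$, the point $t(B_{\tau_S})$ is uniformly distributed on the unit circle. Combining (11), (13) and (15), with probability at least $1/2$ all of the following hold:

- $\tau=\tau_S$;
- $B_\tau\in\mathcal A\setminus\mathcal D$;
- every full step starts at a thick point.

In that event, $B_\tau$ is within $d$-distance $2\delta$ of a thick point, namely the start of the last full step. If there is no full step, it is instead within distance $\delta$ of $\partial\Delta$.

By (10) and Cauchy's estimates, $\partial\Delta$ is covered by $O(1/\delta)$ balls of $d$-radius $\delta$. Let $\sigma$ be the harmonic measure of $S$ at $x$, which is the law of $B_{\tau_S}$. Lemma 7 now yields a Borel set $\Omega\subset\partial S\cap(\mathcal A\setminus\mathcal D)$ such that

$$\sigma(\Omega)\ge\tfrac12,\quad\text{and $\Omega$ is covered by $O(n\lambda^{n/2}\delta^{-12})$ balls of $d$-radius $5\delta$.}\tag{16}$$

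### Step 5. Counting

The map $t:S\to\mathbb D$ is proper and has local degree $m$ at $x$. Let $u\ge0$ be continuous on $\partial S$, and extend it harmonically to $S$. The trace

$$\zeta\mapsto\sum_{p\in S,\ t(p)=\zeta}u(p),$$

taken with multiplicities, is a bounded harmonic function on $\mathbb D$. Its value at $0$ is at least $m\,u(x)$. The mean value property gives

$$m\int u\,d\sigma\le\int_0^{2\pi}\sum_{p\in\partial S,\ t(p)=e^{i\theta}}u(p)\,\frac{d\theta}{2\pi}.$$

This is an inequality between measures on $\partial S$, so it applies to $\Omega$:

$$\frac m2\le\int_0^{2\pi}\#\{p\in\Omega:\ h(p)=e^{i\theta}v\}\,\frac{d\theta}{2\pi}.$$

By (16) and Lemma 8, for all but finitely many $\theta$ the integrand is at most

$$O(n\lambda^{n/2}\delta^{-12})\,e^{O(K)}=\lambda^{n/2}e^{O(\sqrt n\log n)}.$$

This proves Theorem 3, and with it Theorem 1. ∎

For maps with a twisted curve of period $1$, the defect $\lambda^n-N_n$ thus lies between $n\varphi(n)-O(1)$ and $\lambda^{n/2+o(n)}$. We do not determine its true order.

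## References

- **[Ca]** S. Cantat, *Invariant hypersurfaces in holomorphic dynamics*, Math. Res. Lett. 17 (2010).
- **[DDK]** H. de Thélin, T.-C. Dinh, L. Kaufmann, *Quantitative dynamics of complex Hénon maps*, arXiv:2609.36105.
- **[DF]** J. Diller, C. Favre, *Dynamics of bimeromorphic maps of surfaces*, Amer. J. Math. 123 (2001).
- **[DNT]** T.-C. Dinh, V.-A. Nguyên, T. T. Truong, *Growth of the number of periodic points for meromorphic maps*, arXiv:1601.03910.
- **[Gr]** M. Gromov, *On the entropy of holomorphic maps*, Enseign. Math. 49 (2003).
- **[IU]** K. Iwasaki, T. Uehara, *Area-preserving surface dynamics and S. Saito's fixed point formula*, arXiv:0710.0706, whose numbering we use. Published as *Periodic points for area-preserving birational maps of surfaces*, Math. Z. 266 (2010).
- **[La]** R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
- **[Li]** X. Li, *Counting periodic points of rational self-maps of projective varieties*, arXiv:2611.32875.
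- **[Sa]** S. Saito, *General fixed point formula for an algebraic surface and the theory of Swan representations for two-dimensional local rings*, Amer. J. Math. 109 (1987).
- **[SS]** M. Shub, D. Sullivan, *A remark on the Lefschetz fixed point formula for differentiable maps*, Topology 13 (1974).
- **[X]** J. Xie, *Periodic points of birational maps on projective surfaces*, arXiv:1106.1825, whose numbering we use. See also Duke Math. J. 164 (2015).
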